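\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\up}{\big\uparrow}
\newcommand{\cX}{\mathcal{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Linear characters and unique factorisation]{Linear characters of Sylow subgroups of symmetric groups and unique factorisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_n$ be a Sylow subgroup of $\fS_n$, for an arbitrary prime. Giannelli, Law and Long proved that the character of $\fS_n$ induced from a linear character of $P_n$ determines that linear character up to conjugation by the normaliser of $P_n$. In this article we give a short proof of their theorem, by deducing it from unique factorisation of polynomials.
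\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $P$ be a Sylow $p$-subgroup of a finite group $G$. Inducing to $G$ cannot distinguish between two characters of $P$ in the same $N_G(P)$--orbit, and it is natural to ask whether any further information is lost. Navarro \cite[Theorem C]{N} showed that for linear characters nothing more is lost when $G$ is $p$-solvable. Some hypothesis on $G$ is needed: as noted in \cite{GLL}, the statement fails for $\mathrm{PSL}(3,3)$ at the prime $3$.

For symmetric groups, the constituents of characters induced from Sylow subgroups have been investigated by Giannelli and Law \cite{GL1,GL2}, and by Law and Okitani \cite{LO} in connection with plethysm. The counterpart of Navarro's theorem for these groups is the main result of Giannelli, Law and Long in \cite{GLL}. The purpose of the present article is to give a short proof of it.

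\begin{theoremA}[Giannelli--Law--Long]\label{thm:A}
For a prime $p$ and $n\in\mathbb{N}$, let $P_n$ be a Sylow $p$-subgroup of $\fS_n$, with normaliser $N$. Two linear characters $\phi$ and $\psi$ of $P_n$ satisfy $\phi\up^{\fS_n}=\psi\up^{\fS_n}$ precisely when they lie in the same $N$--orbit.
\end{theoremA}

The proof in \cite{GLL} reduces to $n=ap^k$ with $a<p$, using the Littlewood--Richardson rule. The case $a=1$ is settled quickly there, and most of the work goes into separating the $a$ direct factors of $P_{ap^k}$. This is done through closed formulae for induced character values, identities for sums over set partitions, and a reconstruction theorem for multisets of binary sequences.

We instead record all the values of $\phi\up^{\fS_n}$ in a single polynomial $Z_\phi$. It is a product with one factor for each orbit of $P_n$, and each factor is irreducible because it is linear in its last variable, with constant coefficient. Unique factorisation therefore separates the orbits, for all $n$ and $p$ at once.

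The tools are classical. The polynomial $Z_\phi$ is P\'olya's cycle index \cite{P} weighted by $\phi$; up to a scalar, it is the Frobenius characteristic of $\phi\up^{\fS_n}$ written in power sums. Lemmas~\ref{lem:basic} and~\ref{lem:recursion} are special cases of its known properties (see \cite[I.7, I.8]{M} and \cite{I}). Irreducibility and unique factorisation were used in a similar way by Tsujie \cite{T} for chromatic symmetric functions of graphs, building on work of Cho and van Willigenburg \cite{CvW}. The non-vanishing of the coefficient that gives irreducibility, and the case $n=p^k$ of Theorem~\ref{thm:A}, can be read off from \cite[Lemma 4.4 and Remark 4.6]{GLL}. We prove all of these statements directly. The only result we quote, beyond basic algebra, is the description of $P_n$ by wreath products.

\subsection{Structure of the article}
In Section~\ref{sec:reduction} we define $Z_\phi$ and derive Theorem~\ref{thm:A} from a statement about $n=p^k$, namely Theorem~\ref{thm:pk}. Section~\ref{sec:wreath} contains two standard lemmas on wreath products, from which Theorem~\ref{thm:pk} is obtained in Section~\ref{sec:final}.

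\section{Reduction to $n=p^k$}\label{sec:reduction}

We first fix notation. We write $[m]=\{1,\dotsc,m\}$ and compose permutations from right to left. If $H$ is a group of permutations of a finite set, then $\Lin(H)$ is its set of linear characters and $N(H)$ is its normaliser in the symmetric group on that set. For $\phi\in\Lin(H)$ and $z\in N(H)$ we put $\phi^z(h)=\phi(zhz^{-1})$.

Let $C=\langle(1,2,\dotsc,p)\rangle\le\fS_p$. Put $P_1=\fS_1$ and $P_{p^k}=P_{p^{k-1}}\wr C\le\fS_{p^k}$ for $k\ge1$; the action of the wreath product is recalled in Section~\ref{sec:wreath}. Write $n=p^{k_1}+\cdots+p^{k_r}$, where $k_i\ge0$ and no power occurs more than $p-1$ times. Then
\begin{equation}\label{eq:sylow}
P_n=P_{p^{k_1}}\times\cdots\times P_{p^{k_r}},
\end{equation}
with the factors acting on disjoint sets, is a Sylow $p$-subgroup of $\fS_n$ \cite[\S4.1]{JK}. Since Sylow $p$-subgroups are conjugate, it is enough to prove Theorem~\ref{thm:A} for this one.

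All polynomials below lie in the unique factorisation domain $\mathbb{C}[x_1,x_2,\dotsc]$.

\begin{definition}
If a permutation $h$ has cycles of lengths $l_1,\dotsc,l_s$, fixed points included, let $x^h=x_{l_1}\cdots x_{l_s}$. For $H\le\fS_m$ and $\phi\in\Lin(H)$, define
\[ Z_\phi=\sum_{h\in H}\phi(h)\,x^h. \]
\end{definition}

\begin{lemma}\label{lem:basic}
Let $H\le\fS_m$ and $\phi,\psi\in\Lin(H)$.
\begin{itemize}
\item[(i)] As a polynomial in $x_1$, $Z_\phi$ is monic of degree $m$.
\item[(ii)] We have $\phi\up^{\fS_m}=\psi\up^{\fS_m}$ if and only if $Z_\phi=Z_\psi$.
\item[(iii)] If $K\le\fS_l$ and $\eta\in\Lin(K)$, then the character $\phi\times\eta$ of $H\times K\le\fS_{m+l}$ satisfies $Z_{\phi\times\eta}=Z_\phi Z_\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because only the identity has $m$ fixed points. For $g\in\fS_m$, the coefficient of $x^g$ in $Z_\phi$ is the sum of $\phi(h)$ over those $h\in H$ which are $\fS_m$--conjugate to $g$. By the definition of induction this equals
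\[ \frac{|H|}{|\mathbf{C}_{\fS_m}(g)|}\cdot\phi\up^{\fS_m}(g), \]
where $\mathbf{C}_{\fS_m}(g)$ is the centraliser of $g$. This gives (ii). Part (iii) follows from $x^{(h,h')}=x^hx^{h'}$ for $(h,h')\in H\times K$.
\end{proof}

The following statement is all that we need to know about the factors in \eqref{eq:sylow}.

\begin{theorem}\label{thm:pk}
Let $k\ge0$ and $\theta,\theta'\in\Lin(P_{p^k})$.
\begin{itemize}
\item[(i)] The polynomial $Z_\theta$ is irreducible.
\item[(ii)] If $Z_\theta=Z_{\theta'}$, then $\theta$ and $\theta'$ are $N(P_{p^k})$--conjugate.
\end{itemize}
\end{theorem}

We postpone its proof to Section~\ref{sec:final}, and show now how it yields the main result.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Conjugation by $z\in N$ permutes $P_n$ and preserves cycle types, so $Z_{\phi^z}=Z_\phi$. By Lemma~\ref{lem:basic}(ii), $N$--conjugate linear characters therefore have equal inductions.

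Conversely, suppose that $\phi\up^{\fS_n}=\psi\up^{\fS_n}$. Write $\phi=\phi_1\times\cdots\times\phi_r$ and $\psi=\psi_1\times\cdots\times\psi_r$ according to \eqref{eq:sylow}. By Lemma~\ref{lem:basic}(ii) and (iii),
\[ Z_{\phi_1}\cdots Z_{\phi_r}=Z_{\psi_1}\cdots Z_{\psi_r}. \]
All of these factors are irreducible by Theorem~\ref{thm:pk}(i), and they are monic in $x_1$. Unique factorisation thus gives $\pi\in\fS_r$ with $Z_{\psi_i}=Z_{\phi_{\pi(i)}}$ for every $i$. Comparing degrees in $x_1$ shows that $k_i=k_{\pi(i)}$, and Theorem~\ref{thm:pk}(ii) provides $g_i\in N(P_{p^{k_i}})$ such that $\psi_i=(\phi_{\pi(i)})^{g_i}$.

Label the $n$ points by pairs $(a,i)$ with $i\in[r]$ and $a\in[p^{k_i}]$, so that $f=(f_1,\dotsc,f_r)\in P_n$ sends $(a,i)$ to $(f_i(a),i)$. Define $z\in\fS_n$ by $z(a,i)=(g_i(a),\pi(i))$. Then $zfz^{-1}$ is the element of $P_n$ whose $\pi(i)$-th component is $g_if_ig_i^{-1}$ for each $i$. Hence $z\in N$ and
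\[ \phi^z(f)=\prod_{i=1}^r\phi_{\pi(i)}(g_if_ig_i^{-1})=\prod_{i=1}^r\psi_i(f_i)=\psi(f).\qedhere \]
\end{proof}

\section{Wreath products and their linear characters}\label{sec:wreath}

In this section $Q$ is any subgroup of $\fS_m$. The group $Q\wr C$ consists of the permutations
\[ (f_1,\dotsc,f_p;\sigma)\colon\ (a,i)\longmapsto\big(f_i(a),\sigma(i)\big) \]
of $[m]\times[p]$, where $f_1,\dotsc,f_p\in Q$ and $\sigma\in C$. Numbering the points, we regard it as a subgroup of $\fS_{pm}$. Conjugation by $C$ permutes the $p$ coordinates of $Q^{\times p}$ transitively, so a linear character of $Q\wr C$ has the same restriction to each copy of $Q$. It therefore has the form
\[ \cX(\phi;\lambda)\colon\ (f_1,\dotsc,f_p;\sigma)\longmapsto\phi(f_1)\cdots\phi(f_p)\,\lambda(\sigma) \]
for some $\phi\in\Lin(Q)$ and $\lambda\in\Lin(C)$. To each $\lambda$ we attach the non-zero integer
\[ c_\lambda=|Q|^{p-1}\sum_{1\ne\sigma\in C}\lambda(\sigma)=
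\begin{cases}
(p-1)|Q|^{p-1}&\text{if $\lambda$ is trivial},\\
-|Q|^{p-1}&\text{otherwise}.
\end{cases} \]

\begin{lemma}\label{lem:conjugate}
Suppose that $\phi,\psi\in\Lin(Q)$ are $N(Q)$--conjugate and that $\lambda,\mu\in\Lin(C)$ satisfy $c_\lambda=c_\mu$. Then $\cX(\phi;\lambda)$ and $\cX(\psi;\mu)$ are $N(Q\wr C)$--conjugate.
\end{lemma}

\begin{proof}
Let $\psi=\phi^g$ with $g\in N(Q)$. The characters $\lambda$ and $\mu$ are both trivial or both non-trivial, so there is an integer $t$ coprime to $p$ with $\mu(\sigma)=\lambda(\sigma^t)$ for all $\sigma\in C$. Let $h\in\fS_p$ be multiplication by $t$ modulo $p$, so that $h\sigma h^{-1}=\sigma^t$. The permutation $z\colon(a,i)\mapsto(g(a),h(i))$ satisfies
\[ z\,(f_1,\dotsc,f_p;\sigma)\,z^{-1}=\big(gf_{h^{-1}(1)}g^{-1},\dotsc,gf_{h^{-1}(p)}g^{-1};\sigma^t\big). \]
Thus $z\in N(Q\wr C)$ and $\cX(\phi;\lambda)^z=\cX(\psi;\mu)$.
\end{proof}

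For a polynomial $F$, let $F^*$ be the result of replacing each variable $x_i$ by $x_{pi}$. Note that $F^*$ does not involve $x_1$.

\begin{lemma}\label{lem:recursion}
For $\phi\in\Lin(Q)$ and $\lambda\in\Lin(C)$ we have
\[ Z_{\cX(\phi;\lambda)}=Z_\phi^{\,p}+c_\lambda Z_\phi^*. \]
\end{lemma}

\begin{proof}
The elements with $\sigma=1$ contribute $Z_\phi^{\,p}$, by Lemma~\ref{lem:basic}(iii). Now fix $\sigma\ne1$, so that $\sigma$ is a $p$-cycle. For $w=(f_1,\dotsc,f_p;\sigma)$, put
\[ y=f_{\sigma^{p-1}(1)}\cdots f_{\sigma(1)}f_1\in Q. \]
Every cycle of $w$ visits $[m]\times\{1\}$ exactly once in every $p$ steps, and $w^p(a,1)=(y(a),1)$. So the cycles of $w$ correspond to those of $y$, with lengths multiplied by $p$; that is, $x^w=(x^y)^*$. Moreover $\cX(\phi;\lambda)(w)=\phi(y)\lambda(\sigma)$. Each $y\in Q$ arises from exactly $|Q|^{p-1}$ tuples, since $f_2,\dotsc,f_p$ are arbitrary and then $f_1$ is determined. The elements with this $\sigma$ therefore contribute $|Q|^{p-1}\lambda(\sigma)Z_\phi^*$, and summing over $\sigma\ne1$ gives the formula.
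\end{proof}

\begin{example}
Let $p=2$. The two linear characters of $P_2$ have polynomials $x_1^2+\varepsilon x_2$, and the four linear characters of the dihedral group $P_4$ have polynomials
\[ (x_1^2+\varepsilon x_2)^2+2\delta\,(x_2^2+\varepsilon x_4),\qquad \varepsilon,\delta\in\{1,-1\}. \]
The variable $x_4$ occurs only in the term $\pm2x_4$, which forces irreducibility. The terms involving $x_1$ determine $\varepsilon$, and the remaining terms then determine $\delta$. The general argument follows the same pattern.\hfill$\lozenge$
\end{example}

\section{Proof of Theorem~\ref{thm:pk}}\label{sec:final}

Both parts are proved by induction on $k$. When $k\ge1$ we apply Section~\ref{sec:wreath} with $m=p^{k-1}$ and $Q=P_m$, writing $\theta=\cX(\phi;\lambda)$ and $\theta'=\cX(\psi;\mu)$.

\begin{proof}[Proof of Theorem~\ref{thm:pk}(i)]
We claim that
\begin{equation}\label{eq:linear}
Z_\theta=\alpha x_{p^k}+(\text{a polynomial in the $x_i$ with $i<p^k$})
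\end{equation}
for some non-zero $\alpha\in\mathbb{C}$. For $k=0$ we have $Z_\theta=x_1$. For $k\ge1$, the inductive hypothesis for $\phi$ shows that $c_\lambda Z_\phi^*$ has the form \eqref{eq:linear}, since $c_\lambda\ne0$. As $Z_\phi^{\,p}$ involves only $x_1,\dotsc,x_m$, the claim follows from Lemma~\ref{lem:recursion}.

Now suppose that $Z_\theta=AB$. Since $Z_\theta$ has degree $1$ in $x_{p^k}$, one of the factors, say $A$, does not involve $x_{p^k}$. Comparing coefficients of $x_{p^k}$ shows that $A$ divides $\alpha$, so $A$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pk}(ii)]
There is nothing to prove for $k=0$, so let $k\ge1$. Put $F=Z_\phi$ and $G=Z_\psi$. By Lemma~\ref{lem:recursion}, the hypothesis reads $F^p+c_\lambda F^*=G^p+c_\mu G^*$, that is,
\[ (F-G)\,(F^{p-1}+F^{p-2}G+\cdots+G^{p-1})=c_\mu G^*-c_\lambda F^*. \]
The right hand side does not involve $x_1$. On the other hand, by Lemma~\ref{lem:basic}(i) the second factor on the left has positive degree in $x_1$, with leading term $p\,x_1^{m(p-1)}$. This forces $F=G$. Then $(c_\mu-c_\lambda)F^*=0$, so $c_\lambda=c_\mu$. By the inductive hypothesis $\phi$ and $\psi$ are $N(Q)$--conjugate, and Lemma~\ref{lem:conjugate} shows that $\theta$ and $\theta'$ are $N(P_{p^k})$--conjugate.
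\end{proof}

\end{document}
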